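\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RNp}{\mathbb{R}^N_+}

\begin{document}

\title[The nonlinear Schr\"odinger equation in the half-space]{A short proof of the Fern\'andez--Weth theorem on the nonlinear Schr\"odinger equation in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of $-\Delta v+v=v^p$ in $\RNp$, $N\ge2$, $p>1$, which equal a constant $c>0$ on the boundary and decay uniformly as $x_N\to\infty$. Fern\'andez and Weth found an explicit threshold $c_p$ such that there are at least three geometrically distinct bounded solutions for $c<c_p$ and none for $c>c_p$. We give a short proof of this theorem. The solutions are limits of mountain-pass solutions on bounded cylinders, and a Hamiltonian identity shows that the limits are nontrivial. Non-existence is reduced by averaging to an ordinary differential inequality. The proof also gives infinitely many geometrically distinct solutions for $c<c_p$, and it needs neither boundedness nor decay for $c>c_p$.
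\end{abstract}

\maketitle

\section{Introduction}

The stationary nonlinear Schr\"odinger equation $-\Delta v+v=|v|^{p-1}v$, $p>1$, describes standing waves of the focusing NLS. In the half-space $\RNp=\{x\in\R^N:x_N>0\}$, its solvability depends strongly on the boundary data. For zero data, Esteban and Lions \cite{EL} excluded nontrivial finite energy solutions. For suitable nonzero data of finite energy, there are two positive solutions or none according to the size of the data; see e.g.\ \cite{Hsu}. Fern\'andez and Weth \cite{FW} treated constant data $c>0$, that is, the problem
\begin{equation}\label{P}
-\Delta v+v=|v|^{p-1}v\quad\text{in }\RNp,\qquad v=c\quad\text{on }\partial\RNp,
\end{equation}
together with the condition
\begin{equation}\label{decay}
v(x',x_N)\to0\quad\text{as }x_N\to\infty,\text{ uniformly in }x'\in\R^{N-1}.
\end{equation}
The aim of this paper is to give a simpler proof of their main results.

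The threshold for $c$ is already visible in one dimension. The function
\begin{equation}\label{w0}
w_0(t)=c_p\Big[\cosh\Big(\frac{p-1}{2}\,t\Big)\Big]^{-\frac2{p-1}},\qquad c_p:=\Big(\frac{p+1}{2}\Big)^{\frac1{p-1}},
\end{equation}
satisfies
\begin{equation}\label{W}
w_0''=W'(w_0)\quad\text{and}\quad (w_0')^2=2W(w_0),\qquad\text{where }W(s):=\frac{s^2}{2}-\frac{s^{p+1}}{p+1}.
\end{equation}
For $0<c<c_p$ there is a unique $t_{c,p}>0$ with $w_0(t_{c,p})=c$, and the two functions $w_0(x_N\pm t_{c,p})$ solve \eqref{P}--\eqref{decay}.

As in \cite{FW}, solutions are taken in $C^2(\RNp)\cap C(\overline{\RNp})$. Two solutions are \emph{geometrically distinct} if no rigid motion of the variable $x'$ takes one to the other. The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.2]{FW}}]\label{main}
Let $N\ge2$, $p>1$ and $c>0$.
\begin{itemize}
\item[(i)] For $c<c_p$, problem \eqref{P}--\eqref{decay} has at least three geometrically distinct bounded positive solutions.
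\item[(ii)] For $c>c_p$, problem \eqref{P}--\eqref{decay} has no bounded positive solution.
\end{itemize}
\end{thm}

\begin{remark}
(a) We prove (ii) without assuming boundedness or \eqref{decay}; see Theorem \ref{nonex}.

(b) The case $c=c_p$ is not considered here. It has been studied by Sourdis \cite{So1,So2} and Le \cite{Le}. In particular, \cite{Le} shows uniqueness for $N\le5$ and non-uniqueness for $N\ge8$. For Theorem \ref{main} itself we know of no earlier proof other than that of \cite{FW}.
\end{remark}

Part (i) follows from a more precise statement, which we also prove in full. Let $2^*=\frac{2N}{N-2}$ for $N\ge3$ and $2^*=\infty$ for $N=2$.

\begin{thm}[{\cite[Theorem 1.3]{FW}}]\label{refined}
Let $N\ge2$, $1<p<2^*-1$ and $0<c<c_p$. Then \eqref{P}--\eqref{decay} has a bounded positive solution $w_0(x_N+t_{c,p})+u(x)$ with $u\in H^1_0(\RNp)$, $u\ge0$ and $u\not\equiv0$.
\end{thm}

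A few more lines improve the finite lower bounds on the number of solutions in \cite[Theorem 1.2 and Corollary 1.4]{FW}.

\begin{cor}\label{infinite}
For $N\ge2$, $p>1$ and $0<c<c_p$, problem \eqref{P}--\eqref{decay} has infinitely many geometrically distinct bounded positive solutions.
\end{cor}

Let us describe the proof of Theorem \ref{refined}. We put $u_c(t):=w_0(t+t_{c,p})$, regarded also as a function of $x$ through $t=x_N$. Following \cite{FW}, we write $v=u_c+u$ and look for a nontrivial solution of
\begin{equation}\label{Q}
-\Delta u+u=(u_c+u)^p-u_c^p,\qquad u\ge0,
\end{equation}
which vanishes on the boundary. The difficulty is that approximate solutions may spread out or drift to $x_N=\infty$. In \cite{FW} this is overcome by a concentration-compactness analysis of Cerami sequences and a strict comparison with the ground state energy in $\R^N$. The comparison relies on the symmetry and the precise decay of the ground state.

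We need none of these tools. We solve \eqref{Q} on bounded cylinders, periodic in $x'$, where the classical mountain pass theorem applies and gives uniformly bounded solutions. The key observation is that \emph{every} nontrivial solution on such a cylinder satisfies
\[
\max_{x'}\,\partial_Nu(x',0)\ \ge\ 2|u_c'(0)|>0,
\]
whatever the size of the cylinder. This bound rules out spreading and drifting at once, and the Arzel\`a--Ascoli theorem finishes the proof. For Theorem \ref{main}\,(ii), the sliding method used in \cite{FW} is replaced by an average in $x'$.

Several ingredients have a history. Applying the mountain pass theorem around a stable solution goes back to Crandall and Rabinowitz \cite{CR}, and obtaining decaying solutions as limits of periodic ones is a device used by Rabinowitz \cite{Ra}. The bound above comes from a Hamiltonian identity in the sense of Gui \cite{Gui}. This is a form of the Pohozaev identity for translations used in \cite{EL}, and a version of it for \eqref{P} with $c=c_p$ appears in \cite{Le}. Cerami, Devillanova and Solimini \cite{CDS} used Pohozaev-type identities to keep solutions of approximating problems from escaping to infinity. Lemma \ref{coercive} is an explicit form of \cite[Proposition 2.3]{FW}; it uses the function $-w_0'$, which is also central in \cite{So2}. The averaging in Section \ref{sec-non} is Kaplan's eigenfunction method \cite{Ka}.

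\subsection*{Organization of the paper}
Section \ref{sec-pre} contains two elementary lemmas. In Section \ref{sec-mp} we solve \eqref{Q} on bounded cylinders, and in Section \ref{sec-bd} we prove the boundary estimate. The existence statements are deduced in Section \ref{sec-ex}. Section \ref{sec-non}, which is independent of the others, treats non-existence.

\subsection*{Notation}
We write $s^\pm=\max\{\pm s,0\}$, and $\nabla'$, $\Delta'$ for the gradient and Laplacian in $x'$. For $T,L\ge1$ we set
\[
\T:=(\R/T\Z)^{N-1},\qquad\Omega=\Omega_{T,L}:=\T\times(0,L),\qquad\|u\|^2:=\int_\Omega\big(|\nabla u|^2+u^2\big)\,dx.
\]
Functions on $\Omega$ are identified with functions on $\R^{N-1}\times(0,L)$ that are periodic in $x'$. The space $H^1_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in this norm. Constants denoted by $C$ depend only on $N$, $p$ and $c$, and never on $T$ or $L$.

\section{Preliminaries}\label{sec-pre}

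In Sections \ref{sec-pre}--\ref{sec-bd} we fix $N\ge2$, $1<p<2^*-1$ and $0<c<c_p$. Note that $0<u_c\le c$ and $u_c'<0$ on $[0,\infty)$. We split the right-hand side of \eqref{Q} into its linear part and a remainder, and accordingly define
\begin{gather*}
q(u):=\|u\|^2-p\int_\Omega u_c^{p-1}u^2\,dx,\\
h(x,s):=(u_c+s^+)^p-u_c^p-pu_c^{p-1}s^+,\qquad H(x,s):=\int_0^sh(x,\tau)\,d\tau.
\end{gather*}

\begin{lem}\label{coercive}
Let $\kappa:=1-(c/c_p)^{p-1}>0$. Then $\kappa\|u\|^2\le q(u)\le\|u\|^2$ for all $u\in H^1_0(\Omega)$.
\end{lem}

\begin{proof}
The function $\phi:=-w_0'$ is positive on $(0,\infty)$ and solves $\phi''=(1-pw_0^{p-1})\phi$. For $\xi\in C_c^\infty(0,\infty)$, an integration by parts therefore gives
\[
0\le\int_0^\infty\Big(\xi'-\frac{\phi'}{\phi}\,\xi\Big)^2dt=\int_0^\infty\big((\xi')^2+\xi^2-pw_0^{p-1}\xi^2\big)\,dt.
\]
Taking $\xi=u(x',\cdot)$ with $u\in C_c^\infty(\Omega)$ and integrating in $x'$, we get $p\int_\Omega w_0(x_N)^{p-1}u^2\,dx\le\|u\|^2$. By density this holds on $H^1_0(\Omega)$. Finally, since $\cosh(a+b)\ge\cosh a\cosh b$ for $a,b\ge0$, formula \eqref{w0} gives $u_c\le(c/c_p)\,w_0$ on $[0,\infty)$. The lower bound follows, and the upper bound is clear.
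\end{proof}

\begin{lem}\label{super}
Let $\sigma:=\min\{p,2\}>1$. Then $h(x,s)>0$ for $s>0$, and for all $s\in\R$ and $t\ge1$ we have
\[
0\le h(x,s)\le C(|s|^\sigma+|s|^p),\qquad(\sigma+1)H(x,s)\le s\,h(x,s),\qquad H(x,ts)\ge t^{\sigma+1}H(x,s).
\]
\end{lem}

\begin{proof}
We may assume $s>0$. By Taylor's formula,
\[
\frac{h(x,s)}{s^\sigma}=p(p-1)\int_0^1(1-\tau)\,s^{2-\sigma}(u_c+\tau s)^{p-2}\,d\tau.
\]
The factor $s^{2-\sigma}(u_c+\tau s)^{p-2}$ equals $(u_c+\tau s)^{p-2}$ if $p\ge2$ and $(s/(u_c+\tau s))^{2-p}$ if $p<2$. In both cases it is positive and non-decreasing in $s$, and hence so is $h(x,s)/s^\sigma$. The two inequalities for $H$ follow by integration. Moreover, $h(x,s)\le(1+c)^ps^p$ for $s\ge1$, and $h(x,s)\le h(x,1)s^\sigma\le(1+c)^ps^\sigma$ for $s\le1$.
\end{proof}

\section{Mountain-pass solutions on bounded cylinders}\label{sec-mp}

We use the theorem of Ambrosetti and Rabinowitz \cite{AR} in the following form. Let $E$ be a $C^1$ functional on a Hilbert space which satisfies the Palais--Smale condition. Suppose that $E(0)=0$, that $\inf_{\|u\|=\rho}E>0$ for some $\rho>0$, and that $E(e)\le0$ for some $e$ with $\|e\|>\rho$. Then $E$ has a critical point $u$ with $0<E(u)\le\max_{0\le t\le1}E(te)$.

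\begin{prop}\label{mp}
For all $T,L\ge1$, equation \eqref{Q} has a weak solution $u\in H^1_0(\Omega)\setminus\{0\}$ with $\|u\|\le C$.
\end{prop}

\begin{proof}
Since $2<\sigma+1\le p+1<2^*$, the space $H^1_0(\Omega)$ embeds compactly in $L^{\sigma+1}(\Omega)$ and $L^{p+1}(\Omega)$. By Lemmas \ref{coercive} and \ref{super}, the functional
\[
E(u):=\frac12\,q(u)-\int_\Omega H(x,u)\,dx
\]
is of class $C^1$ on $H^1_0(\Omega)$ and satisfies $E(u)\ge\frac\kappa2\|u\|^2-o(\|u\|^2)$ as $u\to0$, as well as
\begin{equation}\label{ARineq}
E(u)-\frac1{\sigma+1}\langle E'(u),u\rangle\ge\Big(\frac12-\frac1{\sigma+1}\Big)\kappa\|u\|^2.
\end{equation}
By \eqref{ARineq}, Palais--Smale sequences are bounded. They have convergent subsequences, because the gradient of $E$ with respect to the scalar product defined by $q$ is the identity minus a compact map.

Fix a nonnegative $\zeta\in C_c^\infty((0,1)^N)\setminus\{0\}$ and regard it as an element of $H^1_0(\Omega)$. The function $t\mapsto E(t\zeta)$ does not depend on $T$ and $L$, and by Lemma \ref{super}
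\[
E(t\zeta)\le\frac{t^2}2\,q(\zeta)-t^{\sigma+1}\int_\Omega H(x,\zeta)\,dx\to-\infty\qquad\text{as }t\to\infty.
\]
Hence $E$ has a critical point $u$ with $0<E(u)\le\max_{t\ge0}E(t\zeta)\le C$. Thus $u\not\equiv0$, and $\|u\|\le C$ by \eqref{ARineq}. Since $0=\langle E'(u),u^-\rangle=-q(u^-)$, we have $u\ge0$, and so $u$ solves \eqref{Q}.
\end{proof}

The usual subcritical bootstrap turns this bound into a pointwise one. We include the argument to show that the constants are uniform. It uses only the interior estimates for Poisson's equation \cite[Chapters 4 and 9]{GT}: if $w\in L^1(B_2)$ and $-\Delta w=f$ in the sense of distributions, then $\|w\|_{W^{2,r}(B_1)}\le C_{N,r}(\|f\|_{L^r(B_2)}+\|w\|_{L^1(B_2)})$ for $1<r<\infty$, and the same holds with $C^{2,1/2}$ and $C^{0,1/2}$ in place of $W^{2,r}$ and $L^r$.

\begin{lem}\label{reg}
The solution given by Proposition \ref{mp} satisfies $\|u\|_{C^{2,1/2}(\overline\Omega)}\le C$.
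\end{lem}

\begin{proof}
Let $f:=(u_c+u)^p-u_c^p-u$. Extend $u$ and $f$ to $\R^N$, periodically in $x'$ and by odd reflection across the hyperplanes $x_N\in L\Z$. Then $-\Delta u=f$ in $\R^N$ and $|f|\le C(1+|u|^p)$. Put $[u]_r:=\sup_{y\in\R^N}\|u\|_{L^r(B_1(y))}$. Since $T,L\ge1$, a unit ball meets only a bounded number of copies of $(0,T)^{N-1}\times(0,L)$, so $[u]_{p+1}\le C$ by Sobolev's inequality.

A bound on $[u]_r$ with $r\ge p+1$ gives a bound for $u$ in $W^{2,r/p}$ on all unit balls. It therefore gives a bound on $[u]_{\tilde r}$ for every $\tilde r\in[1,\infty)$ with $\frac1{\tilde r}\ge\frac pr-\frac2N$. As $p<2^*-1$, the gain is at least
\[
\frac1r-\Big(\frac pr-\frac2N\Big)\ge\frac2N-\frac{p-1}{p+1}>0.
\]
After a number of steps depending only on $N$ and $p$, we obtain $[u]_{2Np}\le C$. Hence $u$ is bounded in $W^{2,2N}$ on all unit balls, and so in $C^1(\R^N)$. It follows that $f$ is bounded and Lipschitz on $\overline\Omega$ with uniform constants. Since $f=0$ on $\partial\Omega$, the same is true of its extension, and the $C^{2,1/2}$ estimate completes the proof.
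\end{proof}

\section{The boundary estimate}\label{sec-bd}

We now prove the estimate which supplies the compactness. Set $\mu:=-u_c'(0)>0$.

\begin{prop}\label{key}
Let $u\in C^2(\overline\Omega)$ solve \eqref{Q}, with $u=0$ on $\partial\Omega$ and $u\not\equiv0$. Then
\[
\max_{x'\in\T}\,\partial_Nu(x',0)\ge2\mu.
\]
\end{prop}

\begin{proof}
The function $v:=u_c+u$ solves $\Delta v=W'(v)$. For $t\in[0,L]$ let
\[
I(t):=\int_\T\Big((\partial_Nv)^2-|\nabla'v|^2-2W(v)\Big)(x',t)\,dx'.
\]
Differentiating and then integrating by parts on $\T$, we find
\[
I'(t)=2\int_\T\partial_Nv\,\big(\partial_N^2v+\Delta'v-W'(v)\big)\,dx'=0.
\]
For $t\in\{0,L\}$ we have $v(\cdot,t)\equiv u_c(t)$, so that $\nabla'v=0$ and, by \eqref{W}, $2W(v)=u_c'(t)^2$. Therefore
\[
I(t)=\int_\T\partial_Nu(x',t)\,\big(\partial_Nu(x',t)+2u_c'(t)\big)\,dx'\qquad\text{for }t\in\{0,L\}.
\]
At $t=L$ both factors are nonpositive, because $u\ge0$, $u(\cdot,L)=0$ and $u_c'(L)<0$. Hence
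\[
\int_\T\partial_Nu(x',0)\,\big(\partial_Nu(x',0)-2\mu\big)\,dx'=I(0)=I(L)\ge0.
\]
Since $-\Delta u+u\ge0$ and $u\not\equiv0$, the strong maximum principle and Hopf's lemma \cite[Theorem 3.5 and Lemma 3.4]{GT} show that the first factor in this integral is positive everywhere. So the second factor cannot be negative everywhere.
\end{proof}

\section{The existence result}\label{sec-ex}

\begin{proof}[\textbf{Proof of Theorem \ref{refined}}]
For $n\ge1$, let $u_n$ be the solution on $\Omega_{n,n}$ given by Proposition \ref{mp}. By Lemma \ref{reg} and Proposition \ref{key}, after a translation in $x'$ we have $\partial_Nu_n(0)\ge2\mu$. By Lemma \ref{reg} and the Arzel\`a--Ascoli theorem, a subsequence of $(u_n)$ converges in $C^2_{\rm loc}(\overline{\RNp})$. The limit $u$ is a bounded Lipschitz solution of \eqref{Q} in $\RNp$ which vanishes on $\partial\RNp$. It is nontrivial, since $\partial_Nu(0)\ge2\mu$.

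Each box $(-R,R)^{N-1}\times(0,R)$ lies in a single period cell of $\Omega_{n,n}$ when $n\ge2R$. The bound $\|u_n\|\le C$ therefore passes to the limit and gives $u\in H^1(\RNp)$. As $u$ vanishes on the boundary, $u\in H^1_0(\RNp)$. Being Lipschitz and square integrable, $u$ tends to $0$ as $|x|\to\infty$. Thus $u_c+u$ is a bounded positive solution of \eqref{P}--\eqref{decay}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}\,(i)}]
As in \cite{FW}, we reduce to dimension two, where every $p>1$ is subcritical. Let $u$ be given by Theorem \ref{refined} in that dimension. Then $u_c(x_N)+u(x_1,x_N)$ is a bounded positive solution of \eqref{P}--\eqref{decay} in $\RNp$. It depends on $x_1$, since $u\in L^2(\R^2_+)\setminus\{0\}$. The solutions $w_0(x_N\pm t_{c,p})$ differ from each other and do not depend on $x'$, so these three solutions are geometrically distinct.
\end{proof}

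\begin{proof}[\textbf{Proof of Corollary \ref{infinite}}]
We repeat the passage to the limit in dimension two, now keeping $T\ge1$ fixed and letting $L\to\infty$. This gives a bounded Lipschitz solution $u_T\not\equiv0$ of \eqref{Q} in $\R^2_+$ which vanishes on the boundary, is $T$-periodic in $x_1$, and satisfies $\int_0^T\!\int_0^\infty u_T^2\le C$. In particular $u_T\to0$ uniformly as $x_2\to\infty$. So $v_T(x):=u_c(x_N)+u_T(x_1,x_N)$ is a bounded positive solution of \eqref{P}--\eqref{decay} in $\RNp$.

The periodic function $x'\mapsto\int_0^\infty(v_T-u_c)^2\,dx_N$ has a mean value $M_T\in(0,C/T]$ over $\R^{N-1}$, and this mean is unchanged by rigid motions of $x'$. Since $M_T$ takes infinitely many values as $T\to\infty$, infinitely many of the $v_T$ are geometrically distinct.
\end{proof}

\section{The non-existence result}\label{sec-non}

The following statement contains Theorem \ref{main}\,(ii).

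\begin{thm}\label{nonex}
Let $N\ge2$, $p>1$ and $c>c_p$. Then \eqref{P} has no nonnegative solution.
\end{thm}

\begin{proof}
Suppose that $v$ is such a solution. Choose $a>1$ with $s_a:=a^{1/(p-1)}c_p<c$, and put $W_a(s):=\frac a2s^2-\frac{s^{p+1}}{p+1}$. Then $W_a\ge0$ on $[0,s_a]$ and $W_a(s_a)=0$, while $W_a'$ is negative and decreasing on $[s_a,\infty)$.

Let $B\subset\R^{N-1}$ be a ball whose first Dirichlet eigenvalue is $a-1$, and let $\eta>0$ be the corresponding eigenfunction with $\int_B\eta=1$. The average
\[
m(t):=\int_Bv(x',t)\,\eta(x')\,dx'
\]
is nonnegative, continuous on $[0,\infty)$ and of class $C^2$ on $(0,\infty)$, with $m(0)=c$. Since $v\ge0$ and the outer normal derivative of $\eta$ is nonpositive, Green's formula gives $\int_B\eta\,\Delta'v\ge-(a-1)m$. Together with Jensen's inequality, this yields
\begin{equation}\label{ode}
m''=\int_B\big(v-v^p-\Delta'v\big)\,\eta\,dx'\le am-m^p=W_a'(m)\qquad\text{on }(0,\infty).
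\end{equation}

There is $t_0>0$ with $m(t_0)>s_a$ and $m'(t_0)<0$. Indeed, otherwise $m$ would be non-decreasing as long as $m>s_a$. We would then have $m\ge c$ and $m'\ge0$ on all of $(0,\infty)$, which is impossible because \eqref{ode} would give $m''\le W_a'(c)<0$.

Let $[t_0,t_1)$ be the maximal interval on which $m'<0$. On this interval $(m')^2-2W_a(m)$ is non-decreasing by \eqref{ode}. Moreover $W_a(m(t))\ge W_a(m(t_0))$, since $0\le m(t)\le m(t_0)$ and $m(t_0)>s_a$. Hence $m'(t)^2\ge m'(t_0)^2$, that is, $m'\le m'(t_0)<0$ on $[t_0,t_1)$. This forces $t_1=\infty$ and $m(t)\to-\infty$, contradicting $m\ge0$.
\end{proof}

\end{document}
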